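# One induction for multi-energy and multi-mean-payoff games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velner, Chatterjee, Doyen, Henzinger, Rabinovich and Raskin studied multi-energy games and games with conjunctions of liminf and limsup mean-payoff conditions. They proved that the opponent needs no memory and that deciding the winner is coNP-complete. We give a short proof of this and of the other theorems of their paper. A single induction, whose step is a one-line formula on finite sets of vectors, handles all the objectives at once. The proof of determinacy and coNP-completeness uses no earlier result about games.

## 1. The theorem

An *arena* $G$ is a finite directed graph $(V,E)$ in which every vertex has an outgoing edge, together with a partition $V=V_1\sqcup V_2$. Player $p$ chooses the next edge at the vertices of $V_p$. A *play* is an infinite path $\pi=s_0s_1\cdots$. A strategy is *finite-memory* if a finite automaton implements it, and *memoryless* if it depends only on the current vertex.

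A *weighting* is a map $f:E\to\mathbb Q^d$, for some $d\ge1$. We write $f(\pi_n)$ for the total weight of the first $n$ edges of $\pi$. Vectors are compared coordinatewise. A *closed walk* has at least one edge and may repeat vertices and edges.

The input is an arena, an initial vertex and a weighting $w:E\to\mathbb Z^k$ written in binary. Let $[k]=\{1,\dots,k\}$, and let the integer $W\ge1$ bound the absolute values of the weights. Player 1 has one of the following objectives.

- $\mathrm{En}$: the sequence $w(\pi_n)$ is bounded below.
- $\mathrm{MP}_I$, for $I\subseteq[k]$:
$$\liminf_n \frac{w_i(\pi_n)}n\ge0\ \text{ for all } i\in I,\qquad \limsup_n \frac{w_j(\pi_n)}n\ge0\ \text{ for all } j\in[k].$$

In [1] the limsup condition is imposed on an arbitrary set $J$. This is no more general: discard the coordinates outside $I\cup J$, and note that a liminf condition implies the corresponding limsup condition. Thus $\mathrm{MP}_{[k]}$ is the pure liminf objective and $\mathrm{MP}_\emptyset$ is the pure limsup objective. All these objectives are unaffected by adding or removing a finite prefix.

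A strategy of Player 1 *wins* from $s$ if all plays from $s$ consistent with it satisfy the objective. A strategy of Player 2 wins if none does.

**Theorem** ([1], combining [2] and [3]).

1. For $\mathrm{En}$ and for each $\mathrm{MP}_I$, one memoryless strategy of Player 2 wins from every vertex from which Player 1 does not win. Where Player 1 wins $\mathrm{En}$, she has a finite-memory strategy and an initial credit $c\in\mathbb N^k$ that ensure $c+w(\pi_n)\ge0$ for all $n$. Thus solving $\mathrm{En}$ is the *unknown initial credit problem*.
2. Deciding whether Player 1 wins is coNP-complete for $\mathrm{En}$, for $\mathrm{MP}_{[k]}$, and for $\mathrm{MP}_I$ with $I$ part of the input. Hardness holds with weights in $\{-1,0,1\}$.
3. Where Player 1 wins $\mathrm{En}$, she wins $\mathrm{MP}_I$ with finite memory. Elsewhere, a memoryless strategy of Player 2 defeats all her finite-memory strategies for $\mathrm{MP}_I$. So finite-memory mean-payoff games are determined, equivalent to energy games, and coNP-complete. In general, winning $\mathrm{MP}_I$ requires infinite memory.
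4. The winning region for $\mathrm{MP}_\emptyset$ can be computed by solving at most $k|V|$ one-dimensional mean-payoff games. This problem is in NP ∩ coNP and is solvable in time $O(k|V|^2|E|W)$.
5. Deciding whether Player 1 has a memoryless winning strategy, for $\mathrm{En}$ or equivalently for $\mathrm{MP}_I$, is NP-complete. Hardness holds with $k=2$ and weights in $\{-1,0,1\}$.

### Previous proofs

The proof in [1] treats energy, limsup, liminf and mixed objectives in turn. In the arXiv version, the mean-payoff part alone takes eleven lemmas. The obstacle to a uniform treatment, explained in its appendix, is that limsup conditions are not preserved when two plays are interleaved. So Kopczyński's general theorem on memoryless strategies [4] does not apply to them.

Later work uses separating hyperplanes for liminf objectives [5] and perfect half spaces for energy objectives [6, 7]. These methods give pseudo-polynomial algorithms in fixed dimension, at the cost of additional geometry. We know of no proof of the full theorem simpler than that of [1].

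### What is new

Only the proof is new. It rests on two points.

- **The induction hypothesis.** We do not induct on winning. We induct on the existence of one set of vertices inside which Player 1 can meet each member of a family of energy conditions *separately*. Her infinite-memory strategy is assembled once, after the induction, so the obstacle above never arises.
- **The induction step.** It combines finite certificates by formula (1) below. Determinacy and finite memory are therefore part of the conclusion and need no separate argument.

| Task | In [1] | Here |
|---|---|---|
| Determinacy | Martin's Borel determinacy theorem | Lemma 1 |
| Finite memory for energy | pruning strategy trees, König's lemma | Lemma 1 |
| Memoryless opponent, energy | a lemma of [8] | Lemma 1 |
| Memoryless opponent, liminf | the theorem of [4] | Lemma 1 |
| Memoryless opponent, limsup and mixed | two more inductions, using [9] and the liminf case | Lemma 1 |
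| Mean-payoff strategies for Player 1 | four constructions | Lemma 2 |

Several ingredients are borrowed. Splitting the edges at a vertex is a standard induction [4, 10], and adding two credits at that vertex is the idea behind the energy case in [8, 2]. Our certificates are a variant of self-covering trees [8] and of sets of winning credits [11]. Playing in ever longer phases is from [1], and the linear programs follow Kosaraju and Sullivan [12] and [1]. The example, the two hardness reductions and the algorithm for item 4 are those of [1].

For the coNP upper bounds we use only Euler's theorem on closed walks and the polynomial-time solvability of rational linear programs [13].

## 2. The induction

Fix a weighting $f:E\to\mathbb Q^d$. Let $B$ assign a finite, possibly empty, set $B(s)\subseteq\mathbb Q^d$ to each vertex $s$. Call an edge $(s,t)$ *affordable* for $x\in B(s)$ if
$$x+f(s,t)\ge y\quad\text{for some }y\in B(t).$$
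We call $B$ an **$f$-budget** if, for every vertex $s$ and every $x\in B(s)$:

- if $s\in V_1$, some edge leaving $s$ is affordable for $x$;
- if $s\in V_2$, every edge leaving $s$ is affordable for $x$.

The *support* of $B$ is $\{s:B(s)\ne\emptyset\}$. A finite vertexwise union of $f$-budgets is an $f$-budget.

**Fact A.** *Let $U$ be the support of an $f$-budget. There is a number $c\ge0$ such that, from each vertex of $U$, Player 1 has a finite-memory strategy that keeps the play in $U$ and keeps every coordinate of $f(\pi_n)$ at least $-c$.*

*Proof.* She remembers the current vertex $s_n$ and a vector $x_n\in B(s_n)$, and chooses an edge affordable for $x_n$. Every move of Player 2 is affordable too. So she can always update to some $x_{n+1}\in B(s_{n+1})$ with $x_{n+1}\le x_n+f(s_n,s_{n+1})$. Then $f(\pi_n)\ge x_n-x_0$, and the right side takes finitely many values. ∎

Call a play **$f$-recurrent** if the sequence of vectors $f(\pi_n)$ has an infinite subsequence that is bounded below. This property is unaffected by finite prefixes.

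**Fact B** (Dickson's lemma). *If $\pi$ is $f$-recurrent, there are $a<b$, with $a$ arbitrarily large, such that $s_a=s_b$ and $f(\pi_a)\le f(\pi_b)$.*

*Proof.* Scale $f$ to be integral. An integer sequence that is bounded below has an infinite nondecreasing subsequence. Starting from the given subsequence, extract once for each coordinate, and once more to make $s_n$ constant. ∎

Now let $F$ be any family of weightings, possibly infinite and of varying dimensions. A set $U\subseteq V$ is **$F$-good** if, for each $f\in F$, it is the support of some $f$-budget. A play is **$F$-recurrent** if it is $f$-recurrent for each $f\in F$. The budget and the subsequence may depend on $f$.

**Lemma 1.** *For every arena $G$ and every family $F$, there are an $F$-good set $U$ and a memoryless strategy $\tau$ of Player 2 such that every $F$-recurrent play consistent with $\tau$ starts in $U$.*

*Proof.* We use induction on the number of edges.

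*Suppose every vertex of $V_2$ has exactly one outgoing edge.* Let $\tau$ be the only strategy of Player 2, and let $U$ be the set of first vertices of $F$-recurrent plays. Such plays stay in $U$, because their suffixes are $F$-recurrent.

Fix $f\in F$. For $s\in U$, take an $F$-recurrent play $\pi$ from $s$, take $a<b$ as in Fact B, and put
$$B_s(t)=\{f(\pi_n): 0\le n<b,\ s_n=t\}.$$
For $n<b$, the edge $(s_n,s_{n+1})$ is affordable for $f(\pi_n)$: use $y=f(\pi_{n+1})$ if $n+1<b$, and $y=f(\pi_a)$ if $n+1=b$. Since Player 2 has no choices, $B_s$ is an $f$-budget. Its support contains $s$ and lies in $U$. So $\bigcup_{s\in U}B_s$ is an $f$-budget with support $U$.

*Suppose some $v\in V_2$ has several outgoing edges.* Split them into two nonempty parts. Keeping only one part, or only the other, gives arenas $G'$ and $G''$. Induction gives pairs $(U',\tau')$ and $(U'',\tau'')$. The plays consistent with $\tau'$ are the same in $G$ as in $G'$, and likewise for $\tau''$ and $G''$.

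If $v\notin U'$, a budget of $G'$ with support $U'$ is also a budget of $G$, since there is nothing to check at $v$. So $(U',\tau')$ works for $G$. The case $v\notin U''$ is symmetric.

Otherwise take $U=U'\cup U''$ and $\tau=\tau'$. We need only show that $U$ is $F$-good in $G$. Given $f\in F$, take $f$-budgets $B'$ of $G'$ and $B''$ of $G''$ with supports $U'$ and $U''$. Writing $X+Y=\{x+y:x\in X,\ y\in Y\}$, put
$$B(s)=\bigl(B'(s)+B''(v)\bigr)\ \cup\ \bigl(B'(v)+B''(s)\bigr).\tag{1}$$
Since $B'(v)$ and $B''(v)$ are nonempty, $B$ has support $U$.

Let $x=x'+x''$ with $x'\in B'(s)$ and $x''\in B''(v)$. Every edge $(s,t)$ that is affordable for $x'$ in $B'$ is affordable for $x$ in $B$: add $x''$ to both sides of the inequality. The symmetric statement holds for the second term of (1). This proves the budget condition at every $s\ne v$.

At $s=v$ the two terms of (1) coincide, so both statements apply to each $x\in B(v)$. Hence all edges leaving $v$, in both parts, are affordable for $x$. ∎

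## 3. Winning strategies

We attach a family of weightings to each objective.

- The family of $\mathrm{En}$ is $\{w\}$.
- The family of $\mathrm{MP}_I$ consists of the weightings
$$w^{j,\varepsilon}(e)=\bigl(w_i(e)+\varepsilon\bigr)_{i\in I\cup\{j\}},\qquad j\in[k],\ \varepsilon\in\mathbb Q_{>0}.$$

From now on $\Omega$ is one of the objectives and $F$ is its family.

**Lemma 2.** *Every play in $\Omega$ is $F$-recurrent. Player 1 wins $\Omega$ from every vertex of every $F$-good set $U$.*

*Proof.* For $\mathrm{En}$, the first claim is trivial and the second is Fact A.

Let $\pi\in\mathrm{MP}_I$, and fix $j$ and $\varepsilon$. The inequality $w_i(\pi_n)+\varepsilon n\ge0$ holds for all large $n$ when $i\in I$, and for infinitely many $n$ when $i=j$. So $w^{j,\varepsilon}(\pi_n)\ge0$ infinitely often. This proves the first claim.

For the second, let $j_1,j_2,\dots$ run cyclically through $[k]$. Let $c_m$ be the constant of Fact A for $U$ and $w^{j_m,1/m}$. Choose integers $0=t_0<t_1<\cdots$ with
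$$t_m\ge m\,(Wt_{m-1}+c_m+c_{m+1}).$$
Phase $m$ lasts from time $t_{m-1}$ to time $t_m$. In it, Player 1 follows the strategy of Fact A for $w^{j_m,1/m}$, started at the current vertex. She can do so because every phase stays in $U$.

For any resulting play, any $i\in I\cup\{j_m\}$ and $t_{m-1}\le n\le t_m$, Fact A gives
$$w_i(\pi_n)\ge w_i(\pi_{t_{m-1}})-c_m-\frac{n-t_{m-1}}m.\tag{2}$$
In particular,
$$w_i(\pi_{t_m})\ge -Wt_{m-1}-c_m-\frac{t_m}m\ \ge\ c_{m+1}-\frac{2t_m}m.\tag{3}$$
Each $j$ equals $j_m$ for infinitely many $m$, so (3) gives all the limsup conditions.

For $i\in I$ and $t_m\le n\le t_{m+1}$, substitute (3) into inequality (2) for phase $m+1$:
$$w_i(\pi_n)\ge-\frac{2t_m}m-\frac{n-t_m}{m+1}\ge-\frac{2n}m.$$
This gives the liminf conditions. ∎

**Proof of item 1.** Take $U$ and $\tau$ from Lemma 1. By Lemma 2, Player 1 wins from $U$, and $\tau$ wins from every vertex outside $U$. For $\mathrm{En}$, Fact A supplies the finite memory and the credit. ∎

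Since $U$ is $F$-good and every $F$-good set is winning, we also have:
$$\text{Player 1's winning region is the largest $F$-good set.}\tag{4}$$

## 4. coNP-completeness: proof of item 2

By item 1, Player 1 fails to win from $s$ exactly when some memoryless strategy $\tau$ of Player 2 wins from $s$. This $\tau$ is the certificate. Delete the edges of Player 2 that $\tau$ does not use, and let $H$ be the part of the remaining graph that is reachable from $s$. We must decide in polynomial time whether $H$ has a play from $s$ in $\Omega$.

**Lemma 3.** *Such a play exists if and only if some strongly connected component $C$ of $H$ contains, for each $f\in F$, a closed walk of nonnegative $f$-weight.*

*Proof.* A play in $\Omega$ is $F$-recurrent and eventually stays in one component. Fact B gives the closed walks.

Conversely, view $C$ as an arena owned entirely by Player 1. For each $f\in F$, every vertex of $C$ starts an $f$-recurrent play: go to the closed walk and repeat it. By Lemma 1 for the family $\{f\}$, the whole vertex set of $C$ is the support of an $f$-budget. So this set is $F$-good, and Lemma 2 gives a play of $C$ in $\Omega$. Prepend a path from $s$. ∎

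A *circulation* is a vector $x$ of nonnegative rationals, indexed by edges, with inflow equal to outflow at each vertex. Put $w(x)=\sum_e x_ew(e)$ and $|x|=\sum_e x_e$. The edge counts of a closed walk form a circulation. Conversely, by Euler's theorem, a nonzero circulation with weakly connected support has a positive multiple that is the vector of edge counts of a closed walk.

**The test for $\mathrm{MP}_I$.** For each strongly connected component $C$ with at least one edge, and each $j\in[k]$, solve the linear program
$$\max z\quad\text{subject to}\quad x\text{ is a circulation on }C,\quad |x|=1,\quad w_i(x)\ge z\ \ (i\in I\cup\{j\}).$$
It is feasible and bounded. We claim that its optimum is nonnegative if and only if $C$ has a closed walk of nonnegative $w^{j,\varepsilon}$-weight for every rational $\varepsilon>0$.

Given such walks, their normalised edge counts show that the optimum is at least $-\varepsilon$ for every $\varepsilon$.

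Conversely, let $x$ be a rational solution with $z\ge0$. Let $y$ be the edge counts of a closed walk through all edges of $C$, normalised so that $|y|=1$. The circulation $x'=x+(\varepsilon/W)y$ uses every edge of $C$, and
$$w_i(x')+\varepsilon|x'|\ge-\varepsilon+\varepsilon=0\qquad(i\in I\cup\{j\}).$$
Euler's theorem gives the walk. So at most $k|V|$ linear programs decide the condition of Lemma 3.

**The test for $\mathrm{En}$.** Here Lemma 3 asks whether $H$ has a closed walk of nonnegative $w$-weight. A *witness* for an edge $e$ is a circulation $x$ on the weakly connected component of $e$ in the current graph, with $x_e\ge1$ and $w(x)\ge0$. While some edge has no witness, delete it. This takes at most $|E|^2$ linear programs.

The edges of a nonnegative closed walk are never deleted, because the walk is a witness for each of them. Conversely, suppose some edge survives. Add up witnesses for all the edges of its final component. The sum has connected support and nonnegative weight, so Euler's theorem gives a nonnegative closed walk. Thus the walk exists exactly when some edge survives.

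This proves membership in coNP for all the objectives.

**Hardness.** Given a 3-CNF formula, build the following game, with one coordinate for each literal. At the initial vertex, Player 1 chooses a clause. Player 2 then chooses a literal $\ell$ of that clause. The play returns to the initial vertex by an edge of weight $+1$ in coordinate $\ell$ and $-1$ in coordinate $\neg\ell$. All other weights are $0$.

A memoryless strategy of Player 2 selects one literal in each clause. Let $L$ be the set of selected literals.

- If $L$ contains two opposite literals, Player 1 can alternate between clauses in which they are selected. The sums stay bounded, so the play lies in $\mathrm{En}\subseteq\mathrm{MP}_{[k]}$.
- Otherwise, in every consistent play, the sum of the coordinates in $\{\neg\ell:\ell\in L\}$ drops by $1$ every three steps. Then $\mathrm{MP}_{[k]}$ fails, and so does $\mathrm{En}$.

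By item 1, for either objective, Player 2 wins exactly when the formula is satisfiable. ∎

## 5. The remaining items

**Proof of item 3.** Since $\mathrm{En}\subseteq\mathrm{MP}_I$, a finite-memory strategy that wins $\mathrm{En}$ also wins $\mathrm{MP}_I$.

Where Player 1 does not win $\mathrm{En}$, let Player 2 use his memoryless winning strategy for $\mathrm{En}$. Against a finite-memory strategy, the play is ultimately periodic and lies outside $\mathrm{En}$. So its period has negative weight in some coordinate, and the limsup condition fails in that coordinate.

To see that infinite memory can be necessary, take two vertices of Player 1 with loops of weights $(1,-1)$ and $(-1,1)$. Join them in both directions by edges of weight $(-1,-1)$. No closed walk is nonnegative, so she loses $\mathrm{En}$ and cannot win $\mathrm{MP}_I$ with finite memory. But the circulation with value $1/2$ on each loop has weight $0$. By Section 4, she wins $\mathrm{MP}_I$ for every $I\subseteq\{1,2\}$. ∎

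**Proof of item 4.** The family of $\mathrm{MP}_\emptyset$ is the union of the one-dimensional families $F_j=\{w_j+\varepsilon:\varepsilon\in\mathbb Q_{>0}\}$. By (4), the winning region $R$ is the largest set that is $F_j$-good for all $j$.

Start with $U=V$. In one *pass*, for $j=1,\dots,k$, replace $U$ by its largest $F_j$-good subset. Stop when $U$ is empty or a pass changes nothing. We have $R\subseteq U$ throughout, and the final $U$ is $F_j$-good for all $j$. So the final $U$ equals $R$, and there are at most $|V|$ passes.

It remains to compute each replacement. The current $U$ is either $V$ or the support of a budget. Hence it induces an arena $G[U]$, and no edge of Player 2 leaves $U$. The budgets of $G[U]$ are therefore exactly the budgets of $G$ with support inside $U$. By (4), the required subset exists and is the winning region of the one-dimensional mean-payoff game on $G[U]$ with weights $w_j$. (In dimension one, liminf and limsup have the same family, hence the same winning region.)

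One-dimensional mean-payoff games are in NP ∩ coNP [9, 14], and their winning regions are computable in time $O(|V||E|W)$ [15]. Both stated bounds follow, since NP ∩ coNP is closed under polynomial-time Turing reductions. ∎

**Proof of item 5.** Fix a memoryless strategy of Player 1, and consider the reachable part of the graph that remains. If some simple cycle there is negative in some coordinate, Player 2 can reach it and repeat it, even without memory. This violates every one of our objectives. Otherwise all sums are at least $-|V|W$, and every objective holds. Negative cycles can be detected in polynomial time, one coordinate at a time, so the problem is in NP.

For hardness we use the following NP-complete problem [16]: given a digraph on $n$ vertices and distinct vertices $a,b,c,d$, decide whether there are vertex-disjoint paths from $a$ to $b$ and from $c$ to $d$.

Delete the edges leaving $b$ or $d$, which such paths cannot use. Add an edge $(b,c)$ of weight $(n,-1)$ and an edge $(d,a)$ of weight $(-1,n)$. Add a loop at each dead end. Give every edge except $(b,c)$ and $(d,a)$ the weight $(-1,-1)$, and give every vertex to Player 1.

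A simple cycle is nonnegative exactly when it uses both $(b,c)$ and $(d,a)$. So she has a memoryless winning strategy from $a$ exactly when the disjoint paths exist. Subdividing each of these two edges into $n$ edges brings the weights into $\{-1,0,1\}$. ∎
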